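# A first-exit proof of the Barge–Kellendonk theorem on proximality and pure point spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** For minimal systems of finite minimal rank, Barge and Kellendonk relate three properties: proximality is closed, the minimal rank is one, and the continuous eigenfunctions span $L^2$. We give a short proof consisting of one first-exit argument and one $L^2$ inequality. It needs no coincidence rank, covering maps or Radon–Nikodym derivatives. We also show that the original statement omits two hypotheses, both satisfied in its spectral applications to tilings, and that neither can be dropped.

## 1. Statements and background

Let a locally compact abelian group $G$ act continuously and minimally on a compact metric space $(X,d)$. Let $\pi:X\to Y$ be the maximal equicontinuous factor, and let $\eta$ be Haar measure on $Y$. Put

$$P=\{(x,x'):\inf_{t\in G}d(tx,tx')=0\},\qquad R=\{(x,x'):\pi x=\pi x'\}.$$

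The *minimal rank* is $mr=\inf_{y\in Y}\#\pi^{-1}(y)$. A fiber of $\pi$ is *distal* if none of its points is proximal to another point of $X$. Measures are Borel probability measures, and "span" means "span a dense subspace of".

**Theorem 1.** *Suppose that $G$ is compactly generated and $mr<\infty$. Then $P$ is closed if and only if $P=R$. If some fiber is distal, these conditions are equivalent to $mr=1$.*

The regionally proximal relation $Q$ is closed and satisfies $P\subset Q\subset R$, so one may equally write $P=Q$ here.

**Theorem 2.** *Suppose that $\eta$-almost every fiber is distal. The following are equivalent:*

- *(a) $mr=1$;*
- *(b) there is exactly one invariant measure $\mu$, and the continuous eigenfunctions span $L^2(\mu)$;*
- *(c) the continuous eigenfunctions span $L^2(\nu)$ for every invariant measure $\nu$.*

*If $G$ is compactly generated and $mr<\infty$, they are also equivalent to:*

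- *(d) $P$ is closed.*

### Relation to the original statement

The first assertion of Theorem 1 is [BK, Theorem 2.15]. (I refer throughout to the arXiv version.) The main theorem, [BK, Theorem 2.25], assumes that $mr<\infty$, that almost every fiber is distal, and that $\mu$ is ergodic. It asserts the equivalence of the three conditions in this table.

| Condition | Extra hypothesis under which it implies the other two | Without that hypothesis |
|---|---|---|
| $mr=1$ | none | not applicable |
| $P$ is closed | $G$ is compactly generated | both implications fail (Example I) |
| continuous eigenfunctions span $L^2(\mu)$ | unique ergodicity | both implications fail (Example II) |

The middle column follows from Theorem 2, and the last column is proved in Section 4. So the statement is false if read literally. We prove each of its six implications, and add a hypothesis only where the implication is otherwise false.

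Both hypotheses are present in the context of [BK]. The proof there invokes Theorem 2.15, which assumes compact generation, and the introduction announces strictly ergodic tiling systems. The applications to regular model sets and Meyer substitutions are unaffected.

### Previous proofs

The proof in [BK] has four stages.

1. It develops the coincidence rank, its independence of the fiber, and a uniform separation constant (Lemmas 2.10, 2.12, 2.14).
2. It shows that $X/P\to Y$ is a finite-to-one local homeomorphism when $P$ is closed (Lemma 2.16).
3. It lifts equicontinuity through this covering (Lemma 2.17, stated for a connected base). Lifting theorems of this kind go back to Sacker and Sell [SS].
4. It splits $X$ almost everywhere into local sheets, patches together Radon–Nikodym derivatives, and constructs a function orthogonal to all continuous eigenfunctions.

It also quotes the theorem that $Q=R$. The survey [ABKL] extends Theorem 1 to finite coincidence rank, and again states the spectral criterion for an arbitrary ergodic measure. Kellendonk [Kel] treats a variant of Theorem 1 by passing to $X/P$ and quoting a theorem for its equicontinuity.

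### What is new

We replace stages 1–3 by a direct proof that a closed $P$ has arbitrarily small invariant neighbourhoods. The proof uses a single finite fiber and never compares the sizes of fibers. We replace stage 4 by one inequality, which does not require finite rank. The theorem $Q=R$ is not used.

The techniques have precedents. Stepping back from a first exit along a shortest word is the "cone" argument used for zero-dimensional flows by Auslander, Glasner and Weiss [AGW]; see also [R] and especially [D, Lemma 2.5]. Detecting measure isomorphism through invariant measures on $R$ is an idea found in Downarowicz and Glasner [DG, Proposition 2.5]. None of these results is assumed below. The contributions here are the application of the first-exit argument to $P$ itself, the resulting short proof, and the correction of the statement.

### Standard facts used

We use the following textbook facts (see [A] for the first two).

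- $Y$ is a compact metrizable abelian group on which $G$ acts by a dense group of translations. Hence $Y$ has an invariant metric $\rho$, its only invariant measure is $\eta$, and its characters pull back to continuous eigenfunctions.
- Every equicontinuous factor of $X$ factors through $\pi$. In particular, continuous eigenfunctions are constant on fibers.
- An action of an abelian group on a nonempty compact metric space has an invariant measure (Markov–Kakutani).

## 2. Proof of Theorem 1

Write $G$ multiplicatively. For $z\in X\times X$ let $O(z)=\overline{Gz}$. Thus $z\in P$ exactly when $O(z)$ meets the diagonal. The function $r(x,x')=\rho(\pi x,\pi x')$ is continuous and invariant, with zero set $R$. In particular $P\subset R$.

We make three observations, valid without the hypotheses of the theorem.

**(O1)** If $O(z)$ meets $P$, then $z\in P$. Indeed, $O(v)\subset O(z)$ for $v\in O(z)$.

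**(O2)** If $F$ is a fiber and $x_0\in F$, then every nonempty closed invariant set $C\subset R$ meets $\{x_0\}\times F$. Indeed, the first projection of $C$ is all of $X$, by minimality.

**(O3)** If $mr=1$, then $P=R$: apply (O2) to a singleton fiber and $C=O(z)$, for $z\in R$. Conversely, if $P=R$, then every distal fiber is a singleton.

Since $R$ is closed, and in view of (O3), it remains to show that $R\subset P$ when $P$ is closed. So assume that $P$ is closed.

**Step 1. Every neighbourhood of $P$ in $X\times X$ contains an invariant neighbourhood of $P$.**

Choose a finite fiber $F$ and $x_0\in F$, and put $D=(\{x_0\}\times F)\setminus P$. The sets $D$ and $P$ are compact and disjoint. It therefore suffices to consider an open set $U\supset P$ with $\overline U\cap D=\emptyset$.

Suppose that the invariant set $\{z:Gz\subset U\}$ is not a neighbourhood of $P$. Then there are points $z_n\to p\in P$ whose orbits leave $U$. Let $K$ be a compact symmetric generating set of $G$ containing the identity. Let $\ell_n$ be least such that $K^{\ell_n}z_n\not\subset U$, and choose an exit point

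$$w_n\in K^{\ell_n}z_n\setminus U.$$

For each $m$ we have $K^mp\subset P\subset U$, so compactness of $K^m$ gives $K^mz_n\subset U$ for large $n$. Hence $\ell_n\to\infty$. Pass to a subsequence with $w_n\to w$. Then $w\notin U$. Also $w\in R$, because $r(w_n)=r(z_n)\to r(p)=0$.

Fix $m$. When $\ell_n>m$, step back $m+1$ letters from the exit point: choose $a_n\in K^{m+1}$ with $a_nw_n\in K^{\ell_n-m-1}z_n$. Then

$$K^ma_nw_n\subset K^{\ell_n-1}z_n\subset U.$$

A cluster point $a\in K^{m+1}$ of $(a_n)$ therefore satisfies $K^maw\subset\overline U$. So the decreasing compact sets $\{v\in O(w):K^mv\subset\overline U\}$ are all nonempty. Their intersection

$$C=\{v\in O(w):Gv\subset\overline U\}$$

is a nonempty closed invariant subset of $R\cap\overline U$. By (O2) it contains a point of $\{x_0\}\times F$. This point is not in $D$, so it is in $P$. By (O1), $w\in P\subset U$, a contradiction.

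**Step 2. $X/P$ is an equicontinuous factor.**

We recall why a closed $P$ is transitive (a classical fact, see [A]). Let $(x,x'),(x',x'')\in P$. The orbit closure of $(x,x',x'')$ contains a point $(u,u,u')$. Since $P$ is closed and invariant, $(u,u')\in P$. So that orbit closure also contains a point $(v,v,v)$, and $(x,x'')\in P$.

Thus $P$ is a closed invariant equivalence relation, and $X/P$ is a compact metrizable factor. Fix a metric on it, and let $h(x,x')$ be the distance between the classes of $x$ and $x'$. The function $h$ is continuous with zero set $P$.

Given $\varepsilon>0$, Step 1 provides an invariant neighbourhood $V$ of $P$ inside $\{h<\varepsilon\}$. By compactness, $V\supset\{h<\delta\}$ for some $\delta>0$. Hence $h(z)<\delta$ implies $h(tz)<\varepsilon$ for all $t\in G$. This is equicontinuity of $X/P$.

Maximality of $\pi$ now gives $R\subset P$. ∎

**Remark.** Finiteness of $F$ was used only to make $D$ compact. So the first assertion of Theorem 1 holds whenever some fiber $F$ contains no uncountable set of pairwise non-proximal points. Indeed, if $P$ is closed, then $F/P$ is a countable compact metric space and has an isolated point. Choosing $x_0$ in that class makes $D$ compact. This covers the finite coincidence rank version in [ABKL].

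## 3. Proof of Theorem 2

**(a) ⇒ (b).** By (O3), almost every fiber is a singleton. Let $\mu$ be any invariant measure, so that $\pi_*\mu=\eta$. For every closed $A\subset X$, the set $\pi(A)$ is compact and

$$1_A=1_{\pi(A)}\circ\pi\qquad\mu\text{-almost everywhere}.$$

Hence $\mu(A)=\eta(\pi(A))$, which determines $\mu$. Indicators of closed sets span $L^2(\mu)$, so the isometry $f\mapsto f\circ\pi$ from $L^2(\eta)$ to $L^2(\mu)$ is onto. It carries the characters of $Y$, which span $L^2(\eta)$, to continuous eigenfunctions.

**(b) ⇒ (c)** is immediate.

**(c) ⇒ (a).** Let $z\in R$. Choose an invariant measure $\lambda$ on $O(z)\subset R$, and let $\nu$ be the average of its two marginals. This is an invariant measure on $X$. For $f\in C(X)$ put $\partial f(x,x')=f(x)-f(x')$.

If $g$ is a linear combination of continuous eigenfunctions, then $\partial g=0$ on $R$. Using $|a-b|^2\le2|a|^2+2|b|^2$, we get

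$$\|\partial f\|_{L^2(\lambda)}=\|\partial(f-g)\|_{L^2(\lambda)}\le 2\|f-g\|_{L^2(\nu)}.$$

By (c), the right side can be made arbitrarily small. Thus $\partial f$ vanishes on the support of $\lambda$ for every $f\in C(X)$, and this support lies in the diagonal. So $O(z)$ meets the diagonal, and $z\in P$. We have shown that $P=R$. Since a distal fiber exists, (O3) gives $mr=1$.

**(a) ⇔ (d)**, under the additional hypotheses, is Theorem 1. ∎

## 4. The two hypotheses are necessary

The proofs above are complete. This section only justifies the corrections to the original statement.

**Proposition 3.** *There are minimal systems with $mr=2$ and almost every fiber distal that have the following properties.*

- *Example I: $G=\bigoplus_{k\ge1}\mathbb Z/3\mathbb Z$, the system is uniquely ergodic, $P$ is closed, and the continuous eigenfunctions do not span $L^2$.*
- *Example II: $G=\mathbb Z$, the continuous eigenfunctions span $L^2(\mu)$ for an ergodic measure $\mu$, and $P$ is not closed.*

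The constructions are of a classical type. Example II is modelled on Keane's generalized Morse sequences [Kea]; compare also Veech [V]. For phenomena like Example I, see McMahon and Wu [MW].

### The common construction

Let $Y=\prod_{k\ge1}\{0,\dots,b_k-1\}$, and let $\eta$ be the product of the uniform measures. We now write groups additively.

- In Example I, take $b_k=3$ and add coordinatewise modulo $3$. Let $G$ consist of the finitely supported sequences, and put $Y'=Y$.
- In Example II, take $b_k=2^k$ and add with carry. Let $G=\mathbb Z$ be generated by $(1,0,0,\dots)$, and put $Y'=Y\setminus\mathbb Z$. This removes the sequences whose digits are eventually all zero or eventually all maximal.

Give $G$ the discrete topology. In both cases $G$ is dense in $Y$, $\eta$ is Haar measure, and $Y'$ is invariant and has full measure. For $y\in Y'$, the orbit $y+G$ consists exactly of the sequences differing from $y$ in finitely many places. If $y+t$ and $y$ agree beyond place $N$, then adding $t$ makes the same change to every sequence with the same first $N$ digits as $y$.

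Put $\theta(1)=-1$ and $\theta(j)=1$ for $j\ne1$. Define

$$c(y,t)=\prod_k\theta(y_k)\,\theta((y+t)_k)\qquad(y\in Y',\ t\in G).$$

All but finitely many factors equal $1$. The function $c(\cdot,t)$ is continuous on $Y'$, and $c(y,t+t')=c(y,t)\,c(y+t,t')$.

Let $G$ act on $Y\times\{\pm1\}^G$ by $t(y,u)=(y+t,u(t+\cdot))$. For $y\in Y'$ and $s=\pm1$, write $[y,s]=(y,s\,c(y,\cdot))$. This point depends continuously on $y\in Y'$, and

$$t[y,s]=[y+t,\,s\,c(y,t)].$$

Let $X$ be the closure of the set of these points, and let $\pi:X\to Y$ be the projection.

*Fibers.* Every fiber is nonempty and invariant under $u\mapsto-u$, so it has at least two points. By continuity, the fiber over $y\in Y'$ is exactly $\{[y,1],[y,-1]\}$. These two points differ in every coordinate of $u$, so they are not proximal. Points in different fibers are not proximal either, since $Y$ has an invariant metric. Hence all fibers over $Y'$ are distal.

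*Minimality.* A nonempty closed invariant subset of $X$ projects onto $Y$, so it contains some $[y,s]$. Given $[y',s']$ and $N$, choose $t$ so that $y+t$ has the first $N$ digits of $y'$ and agrees with $y$ beyond place $N+1$. The digit in place $N+1$ is free, and we choose it in $\{0,1\}$ so that $s\,c(y,t)=s'$. Then $t[y,s]=[y+t,s']\to[y',s']$ as $N\to\infty$. So the subset is all of $X$.

In each example we show below that all continuous eigenfunctions are constant on the fibers of $\pi$. The characters of the maximal equicontinuous factor separate its points, so that factor is then $Y$, and $mr=2$.

### Example I

Here every fiber is distal, so $P$ is the diagonal and is closed. Identify $X$ with $Y\times\{\pm1\}$. Let $m$ be the product of $\eta$ and the uniform measure; it is invariant and has full support. The flip $\tau[y,s]=[y,-s]$ commutes with $G$ and preserves $m$.

We claim that every eigenfunction in $L^2(m)$ is $\tau$-invariant. Let its eigenvalue be $\chi(t)=\prod_k\chi_k(t_k)$, where the $\chi_k$ are characters of $\mathbb Z/3\mathbb Z$. Its odd part has the form $s\,g(y)$, where

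$$g(y+t)=c(y,t)\chi(t)g(y).$$

For $t$ supported in the first $N$ places, the function $\varphi_N(y)=\prod_{k\le N}\theta(y_k)\chi_k(y_k)$ satisfies the same equation. Hence $g/\varphi_N$ does not depend on the first $N$ digits.

The mean of $\theta\chi_k$ over $\mathbb Z/3\mathbb Z$ has modulus $1/3$ or $2/3$. So, for a cylinder $B$ determined by the first $M$ digits and any $N>M$,

$$\Big|\int_Bg\,d\eta\Big|\le(2/3)^{N-M}\|g\|_2.$$

Letting $N\to\infty$ gives $g=0$, which proves the claim.

Consequently the continuous eigenfunctions are constant on fibers, and they do not span $L^2(m)$. Finally, any invariant measure $\nu$ projects to $\eta$, so $\nu+\tau_*\nu=2m$. Thus $\nu$ has a bounded invariant density with respect to $m$. By the claim this density is $\tau$-invariant, so $\nu=m$.

### Example II

Since $\sum_k2^{-k}<\infty$, the invariant set of $y\in Y'$ having only finitely many digits equal to $1$ has full measure. On this set define

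$$\sigma(y)=\Big[y,\ \prod_k\theta(y_k)\Big].$$

This is a Borel section of $\pi$, and $\sigma(y+t)=t\sigma(y)$. Therefore $\mu=\sigma_*\eta$ is invariant and $\pi:(X,\mu)\to(Y,\eta)$ is a measure isomorphism. In particular, $\mu$ is ergodic, and the continuous eigenfunctions $\chi\circ\pi$, $\chi\in\widehat Y$, span $L^2(\mu)$.

Any continuous eigenfunction $f$ has constant nonzero modulus, so there is a $\chi$ such that $f$ is not orthogonal to $\chi\circ\pi$. The two functions then have the same eigenvalue, and their quotient is constant by minimality. Hence $f$ is constant on fibers.

Thus $mr=2$, and $P$ is not closed by Theorem 1. ∎

Example II locates the gap in the proof of [BK, Theorem 2.25]. The Radon–Nikodym derivative $J$ used there is $\mu$-almost everywhere constant, but the constant need not be the reciprocal of the coincidence rank. In Example II the constant is $1$ and the coincidence rank is $2$.

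## References

[A] J. Auslander, *Minimal Flows and Their Extensions*, North-Holland, 1988.

[ABKL] J.-B. Aujogue, M. Barge, J. Kellendonk, D. Lenz, *Equicontinuous factors, proximality and Ellis semigroup for Delone sets*, in Mathematics of Aperiodic Order, Birkhäuser, 2015; arXiv:1407.1787.

[AGW] J. Auslander, E. Glasner, B. Weiss, *On recurrence in zero dimensional flows*, Forum Math. 19 (2007), 107–114.

[BK] M. Barge, J. Kellendonk, *Proximality and pure point spectrum for tiling dynamical systems*, Michigan Math. J. 62 (2013), 793–822; arXiv:1108.4065.

[D] X. Dai, *On recurrence in zero-dimensional locally compact flow with compactly generated phase group*, arXiv:2207.11852.

[DG] T. Downarowicz, E. Glasner, *Isomorphic extensions and applications*, arXiv:1502.06999.

[Kea] M. Keane, *Generalized Morse sequences*, Z. Wahrsch. Verw. Gebiete 10 (1968), 335–353.

[Kel] J. Kellendonk, *On non-tameness of the Ellis semigroup*, arXiv:2403.07480.

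[MW] D. McMahon, T. S. Wu, *On the connectedness of homomorphisms in topological dynamics*, Trans. Amer. Math. Soc. 217 (1976), 257–270.

[R] C. D. Reid, *Equicontinuity, orbit closures and invariant compact open sets for group actions on zero-dimensional spaces*, arXiv:1710.00627.

[SS] R. J. Sacker, G. R. Sell, *Finite extensions of minimal transformation groups*, Trans. Amer. Math. Soc. 190 (1974), 325–334.

[V] W. A. Veech, *Strict ergodicity in zero dimensional dynamical systems and the Kronecker–Weyl theorem mod 2*, Trans. Amer. Math. Soc. 140 (1969), 1–33.
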